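\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\mathrm i}
\newcommand{\bu}{\mathbf u}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Small energy stabilization for 1D Klein--Gordon equations:\\ threshold resonances and degenerate Fermi Golden Rules}
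\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuccagna, Maeda and Scrobogna \cite{CMS} proved that small solutions of the 1D nonlinear Klein--Gordon equation stabilize to zero when a Darboux transform of the potential is repulsive. We show that the exact condition is the absence of a threshold resonance: it is both sufficient and necessary. We allow rational relations among the eigenfrequencies, as long as their combinations avoid the mass. We replace the Fermi Golden Rule by a weaker condition of finite order, which we prove for almost every nonlinearity. With one eigenvalue we remove the Fermi Golden Rule altogether: every small solution converges locally to a periodic orbit, possibly zero.
\end{abstract}

\section{Introduction}

Fix $m>0$ and a real measurable potential with $|V(x)|\le Ce^{-a_1|x|}$ for some $a_1>0$. We suppose that $L=-\partial_x^2+V+m^2$ has eigenvalues
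\[
\lambda_1^2,\dots,\lambda_N^2,\qquad 0<\lambda_1<\dots<\lambda_N<m,
\]
with real normalized eigenfunctions $\phi_1,\dots,\phi_N$. A \emph{threshold resonance} is a bounded solution $\psi\neq0$ of $L\psi=m^2\psi$. For $f\in C^\infty(\R,\R)$ with $f(0)=f'(0)=0$, we study real solutions $\bu=(u_1,u_2)$ of
\begin{equation}\label{NLKG}
\dot u_1=u_2,\qquad \dot u_2=-Lu_1-f(u_1).
\end{equation}
The energy
\[
E(\bu)=\frac12\int(u_1Lu_1+u_2^2)\,dx+\int\!\!\int_0^{u_1}f(s)\,ds\,dx
\]
is conserved, and it is coercive near the origin of $\cH=H^1\times L^2$. So if $\delta:=\|\bu(0)\|_{\cH}$ is small, the solution is global and $\|\bu(t)\|_{\cH}\le C\delta$. For $a>0$ put $\|\bu\|_{-a}=\|\operatorname{sech}(ax)\bu\|_{\cH}$.

In Section \ref{sec:rp} we construct, on a small ball $B\subset\C^N$ centered at $0$, a polynomial \emph{refined profile}
\[
\bphi[z]=2\Re\sum_jz_j(\phi_j,\im\lambda_j\phi_j)+O(|z|^2).
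\]
The following property is the conclusion of \cite[Theorem 1.1]{CMS}, where a shorter expansion is used for $\bphi$.
\begin{itemize}
\item[(S)] For all $a,\epsilon>0$ there is $\delta_0>0$ such that every solution with $\delta<\delta_0$ can be written $\bu=\bphi[z]+\bet$ with $z\in C^1(\R,B)$,
\[
\int_\R\|\bet(t)\|_{-a}^2\,dt\le\epsilon\qquad\text{and}\qquad\lim_{t\to\pm\infty}z(t)=0 .
\]
\end{itemize}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:thr} and \ref{ass:FGR} below hold for some $K\ge2$. Then \textup{(S)} holds if and only if $L$ has no threshold resonance. More precisely:
\begin{enumerate}
\item[(i)] If there is no threshold resonance, then for every $a>0$ there are $\delta_0,C>0$ such that for $\delta<\delta_0$ we have $\bu=\bphi[z]+\bet$ with $z\in C^1(\R,B)$ and
\[
\int_\R\big(\|\bet\|_{-a}^2+|z|^{2K}\big)dt\le C\delta^2,\qquad
\lim_{t\to\pm\infty}\big(|z(t)|+\|\bu(t)\|_{-a}\big)=0.
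\]
\item[(ii)] If there is a threshold resonance, then there are $c>0$ and solutions with arbitrarily small $\delta$ such that
\[
\int_\R\inf_{z\in B}\|\bu(t)-\bphi[z]\|_{L^2(0,1)}^2\,dt\ge c.
\]
\end{enumerate}
\end{theorem}

Assumption \ref{ass:thr} says that no sum of at most $K$ of the numbers $\pm\lambda_j$ equals $m$. Assumption \ref{ass:FGR} says that the profile radiates at some finite order. It is weaker than the Fermi Golden Rule (FGR) of \cite{CMS}, see Remark \ref{rem:compare}, and it holds for almost every $f$.

\begin{theorem}\label{thm:generic}
Let $m\notin\Z\lambda_1+\dots+\Z\lambda_N$ and $k_0\ge2$. There are $d$ and $K$, depending only on $L$ and $k_0$, with the following property. For every $f$ and for Lebesgue almost every $(c_{k_0},\dots,c_d)$, the nonlinearity $f(u)+\sum_{k=k_0}^dc_ku^k$ satisfies Assumption \ref{ass:FGR}.
\end{theorem}

When there is only one eigenvalue, no nondegeneracy of $f$ is needed.

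\begin{theorem}\label{thm:one}
Let $N=1$ and $m/\lambda_1\notin\N$, and suppose that there is no threshold resonance. There is $\delta_0>0$ such that for every solution with $\delta<\delta_0$ there is a time periodic, exponentially localized solution $\mathbf p$ of \eqref{NLKG}, of size $O(\delta)$ and possibly zero, with
\[
\lim_{t\to+\infty}\ \inf_{\tau\in\R}\|\bu(t)-\mathbf p(\tau)\|_{-a}=0\qquad\text{for all }a>0.
\]
In particular, all sufficiently small solutions tend to zero locally if and only if \eqref{NLKG} does not have arbitrarily small nonzero periodic solutions.
\end{theorem}

In dimension 3, radiation damping for Klein--Gordon equations goes back to Soffer and Weinstein \cite{SW}, and general spectra were treated by Bambusi and Cuccagna \cite{BC} and by Lei, Liu and Yang \cite{LLY}. In dimension 1 the closest result is \cite{CMS}. It requires a smooth potential, no low order relations among the $\lambda_j$, one FGR for each minimal resonant monomial, and the repulsivity of the potential $V_D$ left after removing the eigenvalues by Darboux transformations. Repulsivity is also assumed in the recent theorem of Chen, Li and Yang \cite{CLY} on moving kinks with one internal mode. That paper mentions a preprint of Kowalczyk and Martel on kinks with several modes, which we have not seen. Chen, Diebou, Kairzhan and Pusateri \cite{CDKP} obtain decay rates without repulsivity. They treat weighted data and one mode satisfying the quadratic FGR, with a nonlinearity that is quartic at spatial infinity. Local energy bounds over long finite times in the presence of a threshold resonance are due to Palacios and Pusateri \cite{PP}. For Schr\"odinger equations, Gang and Sigal \cite{GS} expressed the expectation that an FGR of some finite order holds generically.

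Several of our tools are borrowed. Refined profiles were introduced by Cuccagna and Maeda \cite{CM20}. The virial estimate is that of Kowalczyk, Martel and Mu\~noz \cite{KMM}, and the functional of Section \ref{sec:FGR} is modeled on that of Kowalczyk and Martel \cite{KM}. The replacement of a second virial estimate by Kato smoothing is due to Cuccagna and Maeda. They point out in \cite{CM24} that it makes repulsivity unnecessary for Schr\"odinger equations, so this part of Theorem \ref{thm:main} was to be expected.

The new device is a profile whose error is the localization of a function $g$ that solves the linear equation. Using the same $g$ as test function in the FGR produces a perfect square. The error is then square integrable in time, however degenerate it is. Theorem \ref{thm:main}(ii) and Theorem \ref{thm:generic} need separate arguments, given in the last two sections.

We do not know whether Theorem \ref{thm:one} has an analogue for $N\ge2$, and we do not treat combinations of frequencies that equal $m$. Also, Theorem \ref{thm:main}(ii) disproves the integrated bound in (S), but does not decide whether $\|\bu(t)\|_{-a}\to0$.

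\subsection{Assumptions and refined profile}\label{sec:rp}

\begin{notation}
We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\<u,v\>=\int uv\,dx$, $\<x\>=\sqrt{1+x^2}$ and $\rho=1_{(0,1)}$. We set $P_d=\sum_j\<\cdot,\phi_j\>\phi_j$ and $P_c=1-P_d$. For $\mu=(\mu_+,\mu_-)\in\N_0^{2N}$, with length $|\mu|$, we set
\[
z^\mu=z^{\mu_+}\bar z^{\mu_-},\qquad \bar\mu=(\mu_-,\mu_+),\qquad \omega_\mu=\sum_j(\mu_{+,j}-\mu_{-,j})\lambda_j .
\]
The index of the monomial $z_j$ is $\mathbf e^j$. A vector field $X:B\to\C^N$ acts on functions of $z$ by $X\phi=D\phi[z]X(z)$, where $D$ is the real differential.
\end{notation}

\begin{assumption}\label{ass:thr}
$\omega_\mu\ne m$ whenever $|\mu|\le K$.
\end{assumption}

Fix $\kappa>0$ with $4\kappa<a_1$ and with $16\kappa^2<m^2-\omega_\mu^2$ whenever $|\mu|\le K$ and $|\omega_\mu|<m$. In the setting of Theorem \ref{thm:one} we impose this without the restriction $|\mu|\le K$, which still gives finitely many conditions. Let $\Sigma^l=e^{-3\kappa\<x\>}H^l$.

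The operator $(L-\omega^2)^{-1}P_c:H^{-1}\to H^1$ is analytic for $\omega^2\notin[m^2,\infty)$, and $v=(L-\omega^2)^{-1}P_cF$ satisfies
\begin{equation}\label{eq:free}
v=(-\partial_x^2+m^2-\omega^2)^{-1}(P_cF-Vv).
\end{equation}
So for real $\omega$ with $m^2-\omega^2>16\kappa^2$ it is also analytic as an operator $\Sigma^0\to\Sigma^1$. For these $\omega$ we put $\Pi_\omega=0$. We let $S_\omega$ be $0$ on $\ker(L-\omega^2)$ and the inverse of $L-\omega^2$ on its orthogonal complement.

For $|\omega|>m$, let $E_\omega$ be the two dimensional space of solutions of $Lg=\omega^2g$.

\begin{lemma}\label{lem:S}
Let $m_1>m$. The following holds uniformly for $|\omega|\ge m_1$. Each $g\in E_\omega$ satisfies $\<g,\phi_j\>=0$ and
\begin{equation}\label{eq:E}
\|g\|_{L^\infty}+|\omega|^{-1}\|g'\|_{L^\infty}\lesssim\|\rho g\|.
\end{equation}
For $F\in\Sigma^0$ define $\Pi_\omega F\in E_\omega$ by $\<\rho\Pi_\omega F,g\>=\<F,g\>$ for all $g\in E_\omega$. Then there is a unique $S_\omega F\in\Sigma^1$ with
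\[
(L-\omega^2)S_\omega F=F-P_c\rho\,\Pi_\omega F,
\]
and for $l=0,1,2$,
\begin{equation}\label{eq:S}
\|\partial_\omega^lS_\omega F\|_{\Sigma^1}+|\omega|\,\|\partial_\omega^lS_\omega F\|_{\Sigma^0}+\|\<x\>^{-l}\partial_\omega^l\Pi_\omega F\|_{L^\infty}\lesssim\|F\|_{\Sigma^0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k=\sqrt{\omega^2-m^2}\sim|\omega|$. The function $H=|g'|^2+k^2|g|^2$ satisfies $|H'|\le k^{-1}|V|H$, so all its values are comparable. Since $|g''|\lesssim k^2|g|$, interpolation gives $\int_0^1H\lesssim k^2\|\rho g\|^2$. This proves \eqref{eq:E}, and $\<g,\phi_j\>=0$ follows by integration by parts.

Let $Q(\cdot,y)\in E_\omega$ have Cauchy data $(0,1)$ at $y$, so that $Q(x,y)=-Q(y,x)$. If the Cauchy data of $g\in E_\omega$ at $y$ do not depend on $\omega$, then $\partial_\omega g(x)=-2\omega\int_y^xQ(x,s)g(s)\,ds$. Hence
\[
|\omega|\,|\partial_\omega^lQ|+|\partial_x\partial_\omega^lQ|\lesssim\<x-y\>^l .
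\]
In the same way, the basis of $E_\omega$ with Cauchy data $(1,0)$, $(0,k)$ at $0$ has $l$-th derivatives in $\omega$ of size $O(\<x\>^l)$. Its Gram matrix in $L^2(0,1)$ is uniformly positive by \eqref{eq:E}. This gives the bound on $\Pi_\omega$.

The function $\widetilde F=F-P_c\rho\Pi_\omega F$ is orthogonal to $E_\omega$, so we may set
\[
S_\omega F(x)=\int_x^\infty Q(x,y)\widetilde F(y)\,dy=-\int_{-\infty}^xQ(x,y)\widetilde F(y)\,dy .
\]
Use the first formula for $x>0$ and the second for $x<0$. Young's inequality with the kernel $\<x\>^le^{-3\kappa|x|}$ then gives \eqref{eq:S}. Uniqueness holds because $E_\omega\cap H^1=\{0\}$.
\end{proof}

By a \emph{refined profile} we mean a vector field $X$ on $B$ and real valued functions $\phi[z]$, $g[z]$, $r[z]$ of $x$ such that
\begin{equation}\label{eq:rp}
X^2\phi+L\phi+f(\phi)=P_c\rho g+r,\qquad g[z]\in H^1_{\rm loc},\qquad\<g[z],\phi_j\>=0 .
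\end{equation}
We require the maps $X$, $\bphi:=(\phi,X\phi):B\to\Sigma^1\times\Sigma^0$ and $g,Xg:B\to\<x\>^2L^\infty$ to be $C^1$ with bounded derivatives and to vanish at $0$. We also require
\begin{equation}\label{eq:Dphi}
D\bphi[z]w=2\Re\sum_jw_j(\phi_j,\im\lambda_j\phi_j)+O(|z||w|).
\end{equation}
Solutions of $Lv=\omega^2v$ with distinct $\omega^2$ are linearly independent on $(0,1)$. So we can shrink $B$ until $\|\rho\bphi[z]\|\gtrsim|z|$ on $B$.

\begin{proposition}[Polynomial profile]\label{prop:poly}
Under Assumption \ref{ass:thr} there is a refined profile with $\|r[z]\|_{\Sigma^0}\lesssim|z|^{K+1}$ and
\[
\phi=\sum_{1\le|\mu|\le K}z^\mu\phi_\mu,\qquad
g=\sum_{\substack{|\mu|\le K\\|\omega_\mu|>m}}z^\mu g_\mu,\qquad
X_j=\im\lambda_jz_j+\im\sum_{\substack{2\le|\mu|\le K\\ \omega_\mu=\lambda_j}}c_{j\mu}z^\mu,
\]
where $g_\mu\in E_{\omega_\mu}$.
\end{proposition}

\begin{proof}
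Start from $\sum_j(z_j+\bar z_j)\phi_j$ and $X_0=(\im\lambda_jz_j)_j$. Suppose that the terms of degree less than $n$ have been chosen. For $|\mu|=n$, let $F_\mu\in\Sigma^0$ be the Taylor coefficient of $z^\mu$ in $X^2\phi+f(\phi)$, computed with those terms only. The coefficient of $z^\mu$ in $r$ vanishes if
\[
(L-\omega_\mu^2)\phi_\mu+F_\mu-P_c\rho g_\mu=
\begin{cases}2\lambda_jc_{j\mu}\phi_j&\text{if }\omega_\mu=\lambda_j,\\
2\lambda_jc_{j\bar\mu}\phi_j&\text{if }\omega_\mu=-\lambda_j,\\ 0&\text{otherwise.}\end{cases}
\]
We take $\phi_\mu=-S_{\omega_\mu}F_\mu$, $g_\mu=\Pi_{\omega_\mu}F_\mu$ and $c_{j\mu}=\<F_\mu,\phi_j\>/(2\lambda_j)$. By induction all the coefficients are real and $F_{\bar\mu}=F_\mu$. Hence these choices are consistent, and $\phi$ and $g$ are real valued.
\end{proof}

We collect the terms of $g$ with the same frequency:
\[
g^\omega[z]=\sum_{\omega_\mu=\omega}z^\mu g_\mu\in E_\omega,\qquad
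\gamma(z)=\Big(\sum_\omega\|\rho g^\omega[z]\|^2\Big)^{1/2}.
\]

\begin{assumption}[FGR of finite order]\label{ass:FGR}
$\gamma(z)\gtrsim|z|^K$ near $z=0$.
\end{assumption}

\begin{remark}\label{rem:compare}
Suppose that $\omega_\mu=0$ and $|\mu|\le2K$ imply $\mu_+=\mu_-$. Then $g^{n\lambda_j}[z]=z_j^n(g_{n\mathbf e^j}+O(|z|^2))$ for $m/\lambda_j<n\le K$. So Assumption \ref{ass:FGR} follows from just $N$ conditions: for each $j$, $g_{n\mathbf e^j}\ne0$ for some such $n$.

The hypotheses of \cite{CMS} contain this nonresonance condition and Assumption \ref{ass:thr}, with $K$ the least integer such that $K\lambda_1>m$. Let $n$ be the least integer with $n\lambda_j>m$. The FGR imposed there on $z_j^n$ says that $F_{n\mathbf e^j}$ is not orthogonal to $E_{n\lambda_j}$, that is, $g_{n\mathbf e^j}\neq0$. Repulsivity gives $V_D\ge0$ and $V_D\not\equiv0$. This excludes a threshold resonance for $V_D$, and hence for $V$, because Darboux transformations preserve threshold resonances. Thus Theorem \ref{thm:main}(i) applies whenever the theorem of \cite{CMS} does, and the conditions on mixed monomials are not needed.

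If $f(u)=u^3$ and some $\lambda_j$ exceeds $m/2$, the FGR of \cite{CMS} fails for every $V$. We can instead use $g_{3\mathbf e^j}=\Pi_{3\lambda_j}\phi_j^3$.
\end{remark}

\begin{proposition}[Periodic profile]\label{prop:per}
Let $N=1$ and $m/\lambda_1\notin\N$. There is a refined profile with $r=0$ and $X=\im\Omega(|z|)z$, where $\Omega$ is real and $C^1$ and $\Omega(0)=\lambda_1$. Moreover
\[
g[se^{\im\theta}]=\sum_{|n|\lambda_1>m}e^{\im n\theta}g_n(s),\qquad g_n(s)\in E_{n\Omega(s)},\qquad (X^2+L)g=0 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the space of real functions $v=\sum_ne^{\im n\theta}v_n(x)$, even in $\theta$, in $H^3(\mathbb T,\Sigma^0)\cap H^2(\mathbb T,\Sigma^1)$. It is an algebra, on which smooth functions vanishing at $0$ act smoothly. Put
\[
F(s,v)=s^{-1}f\big(s(2\phi_1\cos\theta+v)\big),\qquad \Omega(s,v)=(\lambda_1^2+\<F_1,\phi_1\>)^{1/2}.
\]
These are smooth near the origin of $\R\times\mathcal X$, and $F(0,v)=0$. We solve
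\begin{equation}\label{eq:LS}
v_{\pm1}=-(L-\Omega^2)^{-1}P_cF_{\pm1},\qquad v_n=-S_{n\Omega}F_n\quad(n\ne\pm1).
\end{equation}
For $\Omega$ near $\lambda_1$, the numbers $|n|\Omega$ stay away from $m$. By \eqref{eq:S}, the diagonal operator in \eqref{eq:LS} and its derivative in $\Omega$ are uniformly bounded on $\mathcal X$. They are strongly continuous in $\Omega$ by dominated convergence. So the right hand side of \eqref{eq:LS} is a $C^1$ function of $(s,v)$, and it vanishes for $s=0$. The implicit function theorem gives a $C^1$ solution $v(s)$ with $v(0)=0$.

Set $\phi[se^{\im\theta}]=s(2\phi_1\cos\theta+v(s))$ and $g_n=s\Pi_{n\Omega}F_n$. Since $X=\Omega\partial_\theta$, equation \eqref{eq:rp} with $r=0$ and the equation $(X^2+L)g=0$ hold for each Fourier mode. The bounds $v=O(s)$ and $\partial_sv=O(1)$ give \eqref{eq:Dphi}. The regularity of $g$ and $Xg$ follows from \eqref{eq:E}, \eqref{eq:S} and the inequality $\sum_nn^2\|F_n\|_{\Sigma^0}\lesssim\|F\|_{\mathcal X}$, applied to $F=O(s)$ and to its derivative in $s$.
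\end{proof}

For this profile we set $\gamma(z)=(\sum_n\|\rho g_n(|z|)\|^2)^{1/2}$. If $\gamma(z)=0$, then $\bphi[e^{\im\Omega(|z|)t}z]$ is an exact periodic solution of \eqref{NLKG}.

\section{Main estimates and proof of Theorems \ref{thm:main}(i) and \ref{thm:one}}

Through Section \ref{sec:smooth} we treat the two profiles together. For the polynomial one, Assumptions \ref{ass:thr} and \ref{ass:FGR} are in force. For the periodic one, nothing is assumed on $\gamma$, and we read $K=1$ in \eqref{eq:cE} below.

\begin{lemma}[Modulation]
For small $\delta$ there is $z\in C^1(\R,B)$ such that $\bet=\bu-\bphi[z]$ satisfies $P_d\eta_1=P_d\eta_2=0$ and $|z|+\|\bet\|_{\cH}\lesssim\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:Dphi}, $z\mapsto P_d\bphi[z]$ is a $C^1$ diffeomorphism near $0$. Moreover $P_d\bu$ is $C^1$ in $t$.
\end{proof}

Put $e=\dot z-X(z)$. Subtracting \eqref{eq:rp} from \eqref{NLKG} gives
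\begin{equation}\label{eq:eta}
\dot\eta_1=\eta_2+b,\qquad\dot\eta_2=-L\eta_1-f(\eta_1)-P_c\rho g+h,
\end{equation}
where
\[
b=-D\phi\,e,\qquad h=-D(X\phi)e-r-\big(f(\phi+\eta_1)-f(\phi)-f(\eta_1)\big).
\]
The energy and virial identities for \eqref{eq:eta} used below are justified by mollifying in $x$.

Let $A\ge2/\kappa$ be large, let $\delta$ be small depending on $A$, and put $\zeta=e^{-|x|/A}$. Let $I$ be any compact time interval, and let $\|\cdot\|_I$ be the norm of $L^2(I\times\R)$. We estimate the finite quantities
\[
\cN=\|\zeta^2\eta_1'\|_I+A^{-1}\|\zeta^2\bet\|_I,\qquad
\cL=\|e^{-\kappa|x|}\eta_1\|_I,\qquad
\cG=\|\gamma(z)\|_{L^2(I)} .
\]
Note that $\cL\le A\cN$. Implicit constants are independent of $A$, $I$ and $\delta$. Error terms are collected in
\begin{equation}\label{eq:cE}
\cE=C_A\big(\delta+\delta^{1/K}(\cN+\cG)\big),
\end{equation}
where $C_A$ depends on $A$, but not on $I$ or $\delta$, and may increase from one occurrence to the next.

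\begin{proposition}\label{prop:mod}
We have $|e|\lesssim\delta$ and
\[
\|e\|_{L^2(I)}+\|b\|_{L^2(I,\Sigma^1)}+\|e^{2\kappa|x|}h\|_I\le\cE .
\]
\end{proposition}

\begin{proposition}[FGR estimate]\label{prop:FGR}
$\cG\lesssim A^{-1/2}\cN+\cE$.
\end{proposition}

\begin{proposition}[Virial estimate]\label{prop:vir}
$\cN\lesssim\cL+\cG+\cE$.
\end{proposition}

\begin{proposition}[Smoothing estimate]\label{prop:smooth}
If there is no threshold resonance, then $\cL\lesssim A^{-1/2}\cN+\cG+\cE$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The last three propositions give $\cN+\cG\lesssim A^{-1/2}\cN+\cE$. Fix $A\ge2/a$ large, and then $\delta_0$ small. We obtain $\cN+\cG\le C\delta$ uniformly in $I$, so that
\begin{equation}\label{eq:final}
\int_\R\big(\|\zeta^2\eta_1'\|^2+\|\zeta^2\bet\|^2+\gamma(z)^2\big)dt\le C\delta^2 .
\end{equation}
By \eqref{eq:eta} and the boundedness of $\dot z$, the integrand is Lipschitz in $t$. Hence it tends to $0$ as $t\to\pm\infty$. The claim follows from Assumption \ref{ass:FGR}.
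\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
With the periodic profile, the same argument gives \eqref{eq:final} and $\gamma(z(t))\to0$. As $\bet$ is bounded in $\cH$, it also gives $\|\bet(t)\|_{-a}\to0$ for every $a>0$. By Proposition \ref{prop:mod}, Lemma \ref{lem:g} below and \eqref{eq:final},
\[
\frac d{dt}E(\bet)=\<L\eta_1+f(\eta_1),b\>+\<\eta_2,h-P_c\rho g\>
\]
is integrable on $\R$. Also $E(\bu)-E(\bet)-E(\bphi[z])\to0$, because $\bet\to0$ locally. Since $E(\bu)$ is constant, $E(\bphi[z(t)])$ has a limit as $t\to+\infty$.

So all limit points $z_*$ of $z(t)$ have $\gamma(z_*)=0$ and the same value of $E(\bphi[z_*])$. The energy is constant on each circle $|z|=|z_*|$, since that circle is a periodic orbit. By \eqref{eq:Dphi},
\[
\partial_sE(\bphi[se^{\im\theta}])=4\lambda_1^2s+O(s^2)>0\qquad\text{for small }s>0.
\]
Hence all limit points have the same modulus $s_*$, and we take $\mathbf p(t)=\bphi[s_*e^{\im\Omega(s_*)t}]$.
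\end{proof}

\section{Proof of Proposition \ref{prop:mod}}

Applying $P_d$ to \eqref{eq:eta} gives
\[
P_dD\bphi[z]e=-\big(0,\,P_d(f(\phi+\eta_1)-f(\phi)+r)\big).
\]
Since $|f(\phi+\eta_1)-f(\phi)|\lesssim\delta|\eta_1|$, it follows that $|e|\lesssim\delta\|e^{-\kappa|x|}\eta_1\|+\|r\|_{\Sigma^0}$. For both profiles $\|r\|_{\Sigma^0}\lesssim\delta\gamma(z)$. Finally,
\[
|f(\phi+\eta_1)-f(\phi)-f(\eta_1)|\lesssim|\phi||\eta_1|\lesssim\delta e^{-3\kappa|x|}|\eta_1| .
\]
So $|e|\lesssim\delta$, and the three norms in the statement are $O(\delta(\cL+\cG))$. \qed

\section{Technical lemmas I}

Take a smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$ and put $\chi_A=\chi(\cdot/A)$. Since $[L,\chi_A]=-2\chi_A'\partial_x-\chi_A''$, we have
\begin{equation}\label{eq:comm}
\|[L,\chi_A]\eta_1\|_I\lesssim A^{-1}\cN,\qquad\|\chi_Af(\eta_1)\|_I\le\cE .
\end{equation}

\begin{lemma}\label{lem:g}
Along $z(t)$ we have
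\begin{gather*}
\|\rho g\|_I\lesssim\cG+\cE,\qquad\cG\lesssim\|\rho g\|_I+\cE,\qquad\|\zeta g\|_I\lesssim A^{1/2}\cG+\cE,\\
\|\chi_AXg\|_{L^2(I,H^{-1})}\le C_A\cG+\cE,\qquad\|\chi_A(X^2+L)g\|_I\le\cE .
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Polynomial profile.} The field $Y=X-X_0$ preserves the frequency of a monomial and raises its degree. Fix $\omega$ and put $p_l=\rho Y^lg^\omega$. Then $\|p_l\|\lesssim|z|^{l+2}$, $\|Dp_l\|\lesssim|z|^{l+1}$ and
\begin{equation}\label{eq:p}
\dot p_l=\im\omega p_l+p_{l+1}+Dp_l\,e .
\end{equation}
We integrate $\frac d{dt}\Re\<p_l,\overline{p_{l-1}}\>$ over $I$. The terms containing $\omega$ cancel, and we get
\[
\|p_l\|_I^2\le\|p_{l-1}\|_I\|p_{l+1}\|_I+C\delta^{2l+3}+C\|e\|_{L^2(I)}\big(\delta^{l+1}\|p_{l-1}\|_I+\delta^l\|p_l\|_I\big).
\]
Put $y_l=\delta^{-l/K}\|p_l\|_I$, $y=\max_{0\le l\le K}y_l$ and $\beta=\delta+\|e\|_{L^2(I)}$. Then
\[
y_l\le\tfrac12(y_{l-1}+y_{l+1})+\alpha\quad(0<l<K),\qquad\text{where }\alpha=C(\beta+\sqrt{\beta y}).
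\]
The sequence $y_l+\alpha l^2$ is convex, so $y\le y_0+y_K+K^2\alpha$, and hence $y\lesssim y_0+y_K+\beta$. We have $y_0\le\cG$, and $y_K\lesssim\delta\cG$ by Assumption \ref{ass:FGR}. Therefore
\begin{equation}\label{eq:p12}
\|p_1\|_I+\|p_2\|_I\lesssim\delta^{1/K}(\cG+\beta)\le\cE .
\end{equation}
Now
\[
Xg=\sum_\omega(\im\omega+Y)g^\omega,\qquad(X^2+L)g=\sum_\omega(2\im\omega Y+Y^2)g^\omega,
\]
and $Y^lg^\omega\in E_\omega$. So \eqref{eq:E} and \eqref{eq:p12} give all the bounds except the second. For $\omega\ne\omega'$, integrate $\frac d{dt}\<\rho g^\omega,\overline{g^{\omega'}}\>$ over $I$. By \eqref{eq:p} and \eqref{eq:p12},
\[
|\omega-\omega'|\,\Big|\int_I\<\rho g^\omega,\overline{g^{\omega'}}\>\,dt\Big|\lesssim\delta^2+\cE\cG .
\]
Thus $\cG^2\le\|\rho g\|_I^2+C(\delta^2+\cE\cG)$, which gives the second bound.

\emph{Periodic profile.} The last bound is trivial. Let $\Psi$ be a Lipschitz map from $B$ to a Hilbert space with $\Psi(0)=0$. Let $\Psi_*(z)$ be the quadratic mean over $\theta$ of the norm of $\Psi(e^{\im\theta}z)$. For $0\le\tau\le\tau_0:=4\pi/\lambda_1$, Gronwall's inequality gives
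\[
|z(t+\tau)-e^{\im\Omega(|z(t)|)\tau}z(t)|\lesssim\int_t^{t+\tau_0}|e| .
\]
Apply $\Psi$ to the two points and take norms in $L^2(I\times[0,\tau_0])$. Times outside $I$ contribute $O(\operatorname{Lip}(\Psi)\delta)$. We find that each of $\|\Psi(z)\|_{L^2(I)}$ and $\|\Psi_*(z)\|_{L^2(I)}$ is bounded by a constant times the other, plus
\[
C\operatorname{Lip}(\Psi)\big(\delta+\|e\|_{L^2(I)}\big).
\]
It remains to compute $\Psi_*$ by Parseval's identity. For $\Psi=\rho g$ we have $\Psi_*=\gamma$. For $\Psi=\zeta g$ we have $\Psi_*\lesssim A^{1/2}\gamma$, by \eqref{eq:E}. For $\Psi=\chi_AXg$, with values in $H^{-1}$, we have $\Psi_*\le C_A\gamma$. Indeed, $g_n=(n\Omega)^{-2}Lg_n$ and \eqref{eq:E} give $\|\chi_Ag_n\|_{H^{-1}}\le C_A|n|^{-1}\|\rho g_n\|$.
\end{proof}

\section{Proof of Proposition \ref{prop:FGR}: the Fermi Golden Rule}\label{sec:FGR}

Let $\mathcal J=\<\chi_A\eta_2,g\>-\<\chi_A\eta_1,Xg\>$, so that $|\mathcal J|\le C_A\delta^2$. By \eqref{eq:eta},
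\begin{align*}
\dot{\mathcal J}+\<\chi_AP_c\rho g,g\>={}&\<[L,\chi_A]\eta_1,g\>-\<\eta_1,\chi_A(X^2+L)g\>+\<\chi_A(h-f(\eta_1)),g\>\\
&-\<b,\chi_AXg\>+\<\chi_A\eta_2,Dg\,e\>-\<\chi_A\eta_1,D(Xg)e\> .
\end{align*}
We integrate over $I$ and use \eqref{eq:comm}, Proposition \ref{prop:mod} and Lemma \ref{lem:g}. The first term on the right contributes at most $CA^{-1}\cN(A^{1/2}\cG+\cE)$. Each of the others contributes at most $\cE(\cN+\cG+\cE)$. On the left, since $\<g,\phi_j\>=0$,
\[
\<\chi_AP_c\rho g,g\>=\|\rho g\|^2+\<(1-\chi_A)P_d\rho g,g\>=\|\rho g\|^2+O\big(e^{-\kappa A}\|\rho g\|\,\|\zeta g\|\big).
\]
Using Lemma \ref{lem:g} again, we arrive at
\[
\cG^2\lesssim A^{-1/2}\cN\cG+A^{1/2}e^{-\kappa A}\cG^2+\cE(\cN+\cG+\cE).
\]
Since $\cE\cN\le A^{-1}\cN^2+A\cE^2$, the proposition follows for large $A$. \qed

\section{Proof of Proposition \ref{prop:vir}}

Put $\varphi(x)=\int_0^x\zeta^2$, $\Lambda=\varphi\partial_x+\frac12\varphi'$ and $w=\zeta\eta_1$. Let $H=-V\eta_1-P_c\rho g+h$. By Proposition \ref{prop:mod}, Lemma \ref{lem:g} and $|\varphi|\le|x|$,
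\[
\|e^{2\kappa|x|}H\|_I\lesssim\mathcal M:=\cL+\cG+\cE,\qquad\|e^{-2\kappa|x|}\Lambda\eta_1\|_I\lesssim\cN+\cL .
\]
We have $\zeta\eta_1'=w'+A^{-1}\operatorname{sgn}(x)w$. Integration by parts gives
\[
\<\eta_1'',\Lambda\eta_1\>=-\<w',\zeta\eta_1'\>=-\|w'\|^2+A^{-1}w(0)^2
\]
and $|\<f(\eta_1),\Lambda\eta_1\>|\lesssim q:=\int\zeta^2|\eta_1|^3$. Since $\Lambda$ is antisymmetric,
\begin{equation}\label{eq:vir}
\frac d{dt}\<\eta_2,\Lambda\eta_1\>=-\|w'\|^2+A^{-1}w(0)^2+O(q)+\<H,\Lambda\eta_1\>+\<\eta_2,\Lambda b\> .
\end{equation}
As in \cite{KMM}, an integration by parts on each half line gives
\[
q=\int e^{|x|/A}|w|^3\le3A\int|\eta_1ww'|\le3A\|\eta_1\|_{L^\infty}^{1/2}q^{1/2}\|w'\| .
\]
Hence $q\lesssim A^2\delta\|w'\|^2$. We also have $w(0)^2\lesssim\|w'\|^2+\|e^{-\kappa|x|}\eta_1\|^2$ and $|\<\eta_2,\Lambda\eta_1\>|\lesssim A\delta^2$. So integrating \eqref{eq:vir} over $I$ yields
\[
\|w'\|_I^2\lesssim\mathcal M(\cN+\mathcal M).
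\]
From $w(x)^2\le2w(0)^2+2|x|\,\|w'\|^2$ we get $A^{-2}\|\zeta w\|^2\lesssim\|w'\|^2+A^{-1}w(0)^2$. Therefore
\begin{equation}\label{eq:vir2}
\|\zeta^2\eta_1'\|_I^2+A^{-2}\|\zeta^2\eta_1\|_I^2\lesssim\mathcal M(\cN+\mathcal M).
\end{equation}
To bound $\eta_2$ we integrate
\[
\frac d{dt}\<\zeta^4\eta_1,\eta_2\>=\|\zeta^2\eta_2\|^2+\<\zeta^4b,\eta_2\>+\<\zeta^4\eta_1,\eta_1''-m^2\eta_1-f(\eta_1)+H\> .
\]
This gives $\|\zeta^2\eta_2\|_I\lesssim\|\zeta^2\eta_1'\|_I+\|\zeta^2\eta_1\|_I+\mathcal M$. Together with \eqref{eq:vir2} we obtain $\cN^2\lesssim\mathcal M(\cN+\mathcal M)$, and so $\cN\lesssim\mathcal M$. \qed

\section{Technical lemmas II}

We recall some facts on Jost solutions from Deift and Trubowitz \cite{DT}. For $\Im k\ge0$ there are solutions $\psi_\pm=e^{\pm\im kx}n_\pm(x,k)$ of $L\psi_\pm=(m^2+k^2)\psi_\pm$, continuous in $k$, with $n_\pm\to1$ as $x\to\pm\infty$. They satisfy
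\[
|n_\pm|\lesssim1+\max(0,\mp x),\qquad n_+'(x)=-\int_x^\infty e^{2\im k(y-x)}Vn_+\,dy,
\]
and $|n_\pm|\lesssim1$ if $k$ stays away from $0$. Their Wronskian is $W(k)=2\im k-\int Vn_+$, and $|W(k)|\ge2|k|$ for real $k$. Its nonzero roots are the points $\im\kappa_j$, where $\kappa_j=\sqrt{m^2-\lambda_j^2}$. We have $W(0)=0$ exactly when there is a threshold resonance $\psi$, and then $\psi_\pm(\cdot,0)$ are multiples of $\psi$. Since $V$ decays exponentially, these objects extend analytically near $k=0$. The Green function is
\[
G(x,y)=-W(k)^{-1}\psi_+(\max(x,y))\,\psi_-(\min(x,y)).
\]

\begin{lemma}\label{lem:ode}
Suppose that there is no threshold resonance. For all $\omega\in\R$ and all compactly supported $v\in H^1$ with $F=(L-\omega^2)v\in L^1$,
\[
\|e^{-\kappa|x|}v\|\lesssim\<\omega\>^{-1}\|F\|_{L^1}+\|P_dv\| .
\]
\end{lemma}

\begin{proof}
Fix $\lambda_*\in(\lambda_N,m)$. For $|\omega|\le\lambda_*$ we have $\|P_cv\|\lesssim\|F\|_{H^{-1}}\lesssim\|F\|_{L^1}$. For $|\omega|\ge\lambda_*$ and $k^2=\omega^2-m^2$ we have $|W(k)|\gtrsim\<\omega\>$. Hence $|G(x,y)|\lesssim\<x\>/\<\omega\>$, uniformly in $y$. As $v$ has compact support, $v=\int G(\cdot,y)F(y)\,dy$.
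\end{proof}

\begin{lemma}\label{lem:res}
Suppose that $\psi$ is a threshold resonance. For $k\ne0$ outside fixed neighborhoods of the points $\im\kappa_j$,
\[
|G|\lesssim|k|^{-1}e^{-\Im k\,|x-y|},\qquad|\partial_xG|\lesssim\big(1+|k|^{-1}e^{-\kappa|x|}\big)e^{-\Im k\,|x-y|} .
\]
Moreover $kG(x,y)\to c\,\psi(x)\psi(y)$ locally uniformly as $k\to0$, with $c\ne0$.
\end{lemma}

\begin{proof}
Since $|W|\ge2|k|$ on $\R$, the zero of $W$ at $0$ is simple. This gives the last claim, and also $|W|\gtrsim|k|$ in the stated region. It remains to prove that $|n_\pm|\lesssim1$ and $|n_\pm'|\lesssim|k|+e^{-\kappa|x|}$. For $n_+$, only the case of $x<0$ and small $k$ needs an argument. In that case
\[
n_+'=-e^{-2\im kx}c(k)+O(e^{-\kappa|x|}),\qquad c(k)=\int_\R e^{2\im ky}Vn_+\,dy .
\]
As $c(0)=-W(0)=0$, we have $c(k)=O(|k|)$. This bounds $n_+'$, and integrating from $0$ to $x$ bounds $n_+$. The proof for $n_-$ is symmetric.
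\end{proof}

\section{Proof of Proposition \ref{prop:smooth}}\label{sec:smooth}

Let $\vartheta(t)$ be a cutoff that equals $1$ on $I$, vanishes at distance $1$ from $I$, and has $|\dot\vartheta|\le2$. The pair $\mathbf v=\vartheta\chi_A\bet$ has compact support in $(t,x)$. It solves $\dot v_1=v_2+F_1$ and $\dot v_2=-Lv_1+F_2$, with
\begin{align*}
F_1&=\dot\vartheta\chi_A\eta_1+\vartheta\chi_Ab,\\
F_2&=\dot\vartheta\chi_A\eta_2+\vartheta[L,\chi_A]\eta_1+\vartheta\chi_A(h-f(\eta_1)-P_c\rho g).
\end{align*}
The Fourier transform in time gives $(L-\omega^2)\widehat v_1=\widehat F_2+\im\omega\widehat F_1$. By Lemma \ref{lem:ode} and the theorems of Plancherel and Minkowski,
\[
\|e^{-\kappa|x|}v_1\|_{L^2_{t,x}}\lesssim\|F_1\|_{L^1_xL^2_t}+\|F_2\|_{L^1_xL^2_t}+\|P_dv_1\|_{L^2_{t,x}} .
\]
Times outside $I$ contribute at most $C_A\delta$. The term $P_c\rho g$ is exponentially localized, and contributes $O(\cG+\cE)$ by Lemma \ref{lem:g}. For the other terms in $F_1$ and $F_2$ we use the Cauchy--Schwarz inequality on $|x|\le2A$. By \eqref{eq:comm} and Proposition \ref{prop:mod} they contribute $O(A^{-1/2}\cN+\cE)$. Finally, since $P_d\eta_1=0$,
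\[
\|P_d\chi_A\eta_1\|_I+\|e^{-\kappa|x|}(1-\chi_A)\eta_1\|_I\lesssim Ae^{-\kappa A}\cN .
\]
Adding these bounds proves the proposition. \qed

\section{Proof of Theorem \ref{thm:main}(ii)}

Let $\psi$ be a real threshold resonance. Of our assumptions we use only that $\lambda_i+\lambda_j\ne m$ for all $i,j$. Let $\ell$ be large and $T=\ell^2$. We construct a solution with $\delta\lesssim\ell^{-1/2}$ that, near $x=0$, oscillates along $\psi$ with amplitude of order $\ell^{-1}$ for a time $T$. In this section constants are independent of $\ell$.

Fix $\theta\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$, and a nonzero $\sigma\in C_c^\infty(-1,0)$ with $\sigma\ge0$. For a small $\varepsilon>0$, independent of $\ell$, we solve on $\R^2$
\begin{equation}\label{eq:U}
\big((\partial_t+T^{-1})^2+L\big)U=\varepsilon\ell^{-2}\sigma(t/T)\cos(mt)P_c\rho\psi-e^{-t/T}\theta(t/T)f(e^{t/T}U).
\end{equation}
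Then $u_1=e^{t/T}U$ solves \eqref{NLKG} for $t\in[0,T]$.

\medskip\noindent\emph{Step 1: norms and linear bounds.}
Let $\mathcal S=\{\pm m,\pm\lambda_1,\dots,\pm\lambda_N\}$, and let $\mathcal S_\nu$ be its $\nu$-neighborhood for a small fixed $\nu>0$. For functions of $x$ set
\begin{align*}
|v|_\omega&=\begin{cases}\|v\|_{L^1}+\ell\|v\|_{L^\infty}+\ell^2\|(1+\ell e^{-\kappa|x|})^{-1}v'\|_{L^\infty}&\text{if }\omega\in\mathcal S_\nu,\\
\|v\|_{L^1}+\ell^2\|v\|_{L^\infty}&\text{if }\omega\notin\mathcal S_\nu,\end{cases}\\
|F|_*&=\ell^2\|F\|_{L^1}+\ell^3\|P_dF\| .
\end{align*}
The weight $w(\omega)=1+T\operatorname{dist}(\omega,m\Z)$ is submultiplicative. Let $Z$ be the Banach space of real functions $U$ whose Fourier transform in time satisfies
\[
\|U\|_Z=\int_\R\<\omega\>\,w(\omega)\,|\widehat U(\omega)|_\omega\,d\omega<\infty .
\]
For all $t$ we have
\begin{equation}\label{eq:Z}
\ell\|(U,\partial_tU)(t)\|_{L^\infty}+\ell^{1/2}\|(U,\partial_tU)(t)\|\lesssim\|U\|_Z .
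\end{equation}

The inverse $\mathcal R$ of the operator in \eqref{eq:U} is the multiplier $R_\omega=(L-(\omega-\im/T)^2)^{-1}$. Its kernel is $G$, with $k^2=(\omega-\im/T)^2-m^2$. We have $|k|\Im k\ge|\omega|/T$, and $\Im k\gtrsim1$ for $|\omega|\le m/2$. So $|k|\Im k\gtrsim\<\omega\>/T$ and $|k|\gtrsim\ell^{-1}$. For $\omega\notin\mathcal S_\nu$ we have $|k|\sim\<\omega\>$. It follows that
\begin{equation}\label{eq:lin}
\<\omega\>\,|R_\omega F|_\omega\lesssim|F|_* .
\end{equation}
Indeed, away from $\pm\lambda_j$ this is a consequence of Lemma \ref{lem:res}. Near $\pm\lambda_j$, the operator $R_\omega P_c$ is uniformly bounded from $L^1$ to $L^1\cap W^{1,\infty}$ by \eqref{eq:free}, while $R_\omega P_d=O(T)$ and $|\phi_i|_\omega\lesssim\ell$.

By \eqref{eq:lin}, the image $U_0$ under $\mathcal R$ of the first term on the right of \eqref{eq:U} satisfies $\|U_0\|_Z\lesssim\varepsilon$.

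\medskip\noindent\emph{Step 2: products.}
We claim that for $n\ge2$ and $\Theta\in C_c^\infty(\R)$,
\begin{equation}\label{eq:multi}
\|\mathcal R(\Theta(t/T)U_1\cdots U_n)\|_Z\lesssim\prod_i\|U_i\|_Z .
\end{equation}
The Fourier transform of $\Theta(t/T)$ is bounded in $L^1((1+T|\omega|)^2d\omega)$. So let $\omega=\omega_0+\dots+\omega_n$ and $F=v_1\cdots v_n$ with $|v_i|_{\omega_i}\le1$. It suffices to prove
\begin{equation}\label{eq:multi2}
\<\omega\>\,w(\omega)\,|R_\omega F|_\omega\lesssim(1+T|\omega_0|)^2w(\omega_1)\cdots w(\omega_n).
\end{equation}
If $n\ge3$, or if $\omega_1$ or $\omega_2$ lies outside $\mathcal S_\nu$, then $\|F\|_{L^1}\le\ell^{-2}$ and $\|F\|_{L^\infty}\le\ell^{-3}$. In that case \eqref{eq:lin} gives \eqref{eq:multi2}. Otherwise $n=2$ and $\omega_1,\omega_2\in\mathcal S_\nu$, and we have
\[
\|F\|_{L^1}\le\ell^{-1},\qquad\|F\|_{L^\infty}+\|F'\|_{L^1}\lesssim\ell^{-2}.
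\]

Suppose first that $\omega\notin\mathcal S_\nu$. We use the identity
\[
k^2R_\omega F=-F+R_\omega(VF)+\int\partial_yG(\cdot,y)F'(y)\,dy .
\]
By Lemma \ref{lem:res} and the symmetry of $G$, we have $|G|+|\partial_yG|\lesssim e^{-c|x-y|/T}$. Hence $\<\omega\>^2|R_\omega F|_\omega\lesssim1$, and \eqref{eq:multi2} follows.

Suppose now that $\omega\in\mathcal S_\nu$. By \eqref{eq:lin}, the left side of \eqref{eq:multi2} is $O(T\ell)$. We show that the right side is $\gtrsim T^2$. This is clear if $|\omega_0|\ge\nu$. If $|\omega_0|<\nu$ and $\nu$ is small, the points $s,s_1,s_2\in\mathcal S$ nearest to $\omega,\omega_1,\omega_2$ satisfy $s=s_1+s_2$. Since $\lambda_i+\lambda_j\ne m$, neither $s_1$ nor $s_2$ can be $\pm m$. So $w(\omega_1)w(\omega_2)\gtrsim T^2$, and \eqref{eq:multi} is proved.

\medskip\noindent\emph{Step 3: the fixed point.}
Write $f$ as its Taylor polynomial of degree $7$ plus a remainder $f_8$. The polynomial part is covered by \eqref{eq:multi}. Let $F=e^{-t/T}\theta(t/T)f_8(e^{t/T}U)$ with $\|U\|_Z\le1$. By \eqref{eq:lin}, the embedding $H^1_t\subset L^\infty_t$ and \eqref{eq:Z},
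\[
\|\mathcal RF\|_Z\lesssim T\ell^3\|F\|_{L^1_xH^1_t}\lesssim\ell^5\|U\|_{L^\infty}^6\|U\|^2_{L^2_xH^1_t(|t|\le CT)}\lesssim\|U\|_Z^8 .
\]
Differences are estimated in the same way. So for small $\varepsilon$, the contraction principle gives a solution of \eqref{eq:U} with
\[
\|U\|_Z\lesssim\varepsilon,\qquad\|U-U_0\|_Z\lesssim\varepsilon^2 .
\]
Now let $F$ denote the whole right side of \eqref{eq:U}. The estimates above give $\int\|\widehat F\|_{L^1}d\omega\lesssim\ell^{-1}$. Pairing the transformed equation with the conjugate of $\widehat U$ gives
\[
\|\widehat U'\|\lesssim\<\omega\>\|\widehat U\|+\|\widehat F\|_{L^1}+\|\widehat U\|_{L^\infty}.
\]
Hence $(U,\partial_tU)\in C(\R,\cH)$, with norm $O(\ell^{-1/2})$. So on $[0,T]$ the function $e^{t/T}U$ is the first component of a global solution $\bu$ of \eqref{NLKG} with $\delta\lesssim\ell^{-1/2}$.

\medskip\noindent\emph{Step 4: the lower bound.}
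For $\omega=m+\xi/T$ and $\ell\to\infty$, the number $\ell k$ converges to a fixed nonzero multiple of $\sqrt{1+\im\xi}$. Also $\<P_c\rho\psi,\psi\>=\|\rho\psi\|^2\ne0$. By Lemma \ref{lem:res},
\[
\ell^{-1}R_{m+\xi/T}P_c\rho\psi\to c_0(1+\im\xi)^{-1/2}\psi\quad\text{uniformly on }[0,1],
\]
with $c_0\ne0$. By \eqref{eq:lin}, the left side is bounded uniformly in $\xi$ and $\ell$. Dominated convergence now gives, uniformly in $t$ and in $x\in[0,1]$,
\[
U_0=\varepsilon\ell^{-1}\big(y(t/T)\Re(c_0e^{\im mt})\psi+o(1)\big),\qquad
y(\tau)=\int_0^\infty\frac{e^{-s}}{\sqrt{\pi s}}\,\sigma(\tau-s)\,ds .
\]
The function $y$ is positive on $[0,1]$, and $\|U-U_0\|_{L^\infty}\lesssim\varepsilon^2\ell^{-1}$. Moreover $\psi,\phi_1,\dots,\phi_N$ are linearly independent on $(0,1)$. Fix $\varepsilon$ small and let $\ell$ be large. Then, on a subset of $[0,T]$ of measure at least $T/2$, the distance in $L^2(0,1)$ from $u_1(t)$ to the span of the $\phi_j$ is $\gtrsim\varepsilon\ell^{-1}$.

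At such a time, suppose that $z\in B$ and $\|\rho(\bu-\bphi[z])\|\le\ell^{-1}$. By \eqref{eq:Z}, $|z|\lesssim\|\rho\bphi[z]\|\lesssim\ell^{-1}$. So $\phi[z]$ lies within $O(\ell^{-2})$ of that span. It follows that at these times
\[
\inf_{z\in B}\|\rho(\bu-\bphi[z])\|\gtrsim\varepsilon\ell^{-1}.
\]
Squaring and integrating proves (ii), with $c\sim\varepsilon^2$. \qed

\section{Proof of Theorem \ref{thm:generic}}

For $z\in\C^N$ put $U(t,x)=2\Re\sum_jz_je^{\im\lambda_jt}\phi_j(x)$. For an almost periodic function $v$ of $t$, let $M_\omega v$ be the time average of $e^{-\im\omega t}v$. Define
\[
T_k(z)=\big(\rho\,\Pi_\omega M_\omega(U^k)\big)_{|\omega|>m}\in\textstyle\bigoplus_\omega L^2 .
\]
This is a homogeneous polynomial of degree $k$ in $(z,\bar z)$, with finitely many nonzero components.

\begin{lemma}\label{lem:rank}
For every $z\ne0$, the vectors $T_k(z)$ with $k\ge k_0$ span a space of infinite dimension.
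\end{lemma}

\begin{proof}
Let $j$ be the largest index with $z_j\ne0$. For $n\lambda_j>m$, put $\xi_n=\sqrt{n^2\lambda_j^2-m^2}$ and choose $e_n\in E_{n\lambda_j}$ with $e_n=e^{\im\xi_nx}+o(1)$ at $-\infty$. At $+\infty$ we have $e_n=\alpha_ne^{\im\xi_nx}+\beta_ne^{-\im\xi_nx}+o(1)$. Constancy of the Wronskian of $e_n$ and $\overline{e_n}$ gives $|\alpha_n|^2-|\beta_n|^2=1$, so $\alpha_n\neq0$. Define
\[
\mathcal A_n(F)=\<M_{n\lambda_j}F(U),e_n\>
\]
for continuous $F$ with $F(s)=O(|s|^\sigma)$ near $0$, for some $\sigma>0$. The number $\mathcal A_n(s^k)$ is the value at $T_k(z)$ of a linear functional that does not depend on $k$.

Suppose that the span has finite dimension. Then a nontrivial finite combination $\mathcal A=\sum_pa_p\mathcal A_p$ vanishes on all $s^k$ with $k\ge k_0$. By the Weierstrass theorem, $\mathcal A(s_+^\nu)=0$ for $\Re\nu>k_0$, where $s_+=\max(s,0)$. By analyticity in $\nu$, this holds for all $\Re\nu>0$.

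Fix $n$ with $a_n\ne0$, and take $\nu=(\sigma+\im\xi_n)/\kappa_j$ with $0<\sigma\le1$. As $x\to\pm\infty$ we have $e^{\kappa_j|x|}U\to b_\pm\Re(z_je^{\im\lambda_jt})$ uniformly in $t$, for some real $b_\pm\ne0$. The functions $s_+^\nu$ are uniformly bounded on bounded sets and equicontinuous on compact sets not containing $0$. Hence, uniformly in $\sigma$,
\[
M_{p\lambda_j}(U_+^\nu)=e^{-(\sigma+\im\xi_n)|x|}\big(B_p^\pm(\nu)+o(1)\big)\qquad\text{as }x\to\pm\infty .
\]
Here $B_p^\pm(\nu)$ is a nonvanishing continuous function of $\nu$ times
\[
\int_{-\pi/2}^{\pi/2}\cos^\nu\theta\,\cos p\theta\,d\theta=\frac{\pi\,\Gamma(\nu+1)}{2^\nu\,\Gamma(1+\frac{\nu+p}2)\,\Gamma(1+\frac{\nu-p}2)} ,
\]
which is nonzero when $\nu$ is not real. As $\sigma\to0^+$, the quantity $\sigma\int_0^\infty e^{-\sigma x+\im\xi x}dx$ tends to $1$ if $\xi=0$ and to $0$ otherwise. So only the term with $p=n$ at $+\infty$ survives, and
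\[
0=\lim_{\sigma\to0^+}\sigma\,\mathcal A(s_+^\nu)=a_n\alpha_nB_n^+(\im\xi_n/\kappa_j)\ne0 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Lemma \ref{lem:rank} and compactness there is $d$ with the following property. For each unit vector $w\in\C^N$ there is a set $J\subset\{k_0,\dots,d\}$ of $2N+1$ indices such that
\begin{equation}\label{eq:rank}
\Big\|\sum_{k\in J}a_kT_k(w)\Big\|\gtrsim|a|\qquad\text{for all }a\in\R^J,
\end{equation}
uniformly in $w$. Put $K=(2N+1)d+1$. Assumption \ref{ass:thr} holds by hypothesis.

Let $P(z,c)=(\rho g^\omega[z])_\omega$ be given by Proposition \ref{prop:poly} for the nonlinearity $f+\sum_kc_ku^k$, so that $\|P\|=\gamma$. This is a polynomial in $(z,\bar z,c)$. In the recursion, $c_k$ does not affect terms of degree less than $k$. In degree $k$ it enters only through $c_k(2\Re\sum_jz_j\phi_j)^k$. So, for $c$ in a fixed cube $Q$ and $z=sw$ with $s=|z|$ small,
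\[
\partial_{c_k}P(z,c)=s^k\big(T_k(w)+O(s)\big).
\]
If $c,c'\in Q$ differ only in the coordinates belonging to $J$, then \eqref{eq:rank} gives
\[
\|P(z,c)-P(z,c')\|\gtrsim\big|\big(s^k(c_k-c_k')\big)_{k\in J}\big|\ge s^d|c-c'| .
\]
By Fubini's theorem, the set of $c\in Q$ with $\|P(z,c)\|\le Cs^K$ therefore has measure $O(s^{(K-d)(2N+1)})$.

Let $Q_s$ be the set of $c\in Q$ such that $\|P(z,c)\|\le s^K$ for some $z$ with $s/2\le|z|\le s$. This shell has a net of mesh $s^K$ with $O(s^{-2NK})$ points, and $P$ is uniformly Lipschitz in $z$. Hence
\[
|Q_s|\lesssim s^{-2NK}s^{(K-d)(2N+1)}=s .
\]
By the Borel--Cantelli lemma, almost every $c\in Q$ belongs to only finitely many of the sets $Q_{2^{-n}}$. For such $c$ we have $\gamma(z)\ge|z|^K$ near $0$. Since $Q$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
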